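# Real Cayley M-octads: an elementary classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin proved that regular Cayley M-octads form 16 deformation classes, in 8 mirror pairs. We give a direct proof. Every such octad consists of six points on a twisted cubic and two on a real chord. The parameters of this normal form fill convex cells indexed by the Young diagrams in a 3×3 box, and the classification follows from the signs of Vandermonde determinants.

## 1. Introduction

A *regular M-octad* is a set $X$ of eight points of $\mathbb{RP}^3$, no four coplanar, which is the full complex intersection of three quadrics. *Deformation classes* are the path components of the space of such sets. A *coarse class* is the union of a deformation class and its mirror image. Since $PGL_4(\mathbb R)$ has two components, projectively equivalent octads lie in the same coarse class.

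**Theorem 1.** *There are exactly 16 deformation classes of regular M-octads, and they form 8 mirror pairs. They are distinguished by the invariants $(\alpha,\beta,\sigma)$ of §4, which take exactly the values*
$$(\alpha,\beta)\in\{0,2,4\}\times\{0,3,4\}\setminus\{(4,3)\},\qquad \sigma=\pm1 .$$
*A reflection preserves $(\alpha,\beta)$ and reverses $\sigma$.*

**Previous work.** The classification is due to Finashin [F], whose proof is the simplest I know. It passes to plane quartics with theta characteristics, using the real Hesse–Dixon correspondence and del Pezzo surfaces. It then applies Klein's theorem that quartics with four ovals form one deformation class, with monodromy $S_4$ on the ovals. Chirality needs Picard–Lefschetz theory, wall-crossing and linking numbers. Related classifications of seven points or lines in the plane are in [FZ] and [S].

**What is new.** The proof in §§2–5 uses none of these results, and no earlier deformation classification. Beyond linear algebra and convexity it needs two textbook facts:

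- Six real points of $\mathbb P^3$, no four coplanar, lie on a unique twisted cubic. In suitable real coordinates it is $\gamma(t)=(1,t,t^2,t^3)$.
- A nonnegative real binary form is a sum of squares.

Our invariants are defined directly from the eight points. The last two sections are not needed for Theorem 1. In §6 we read off the adjacencies and the orders of the monodromy groups. In §7 we deduce Finashin's formulation in terms of quartics, obtaining Klein's theorem as a consequence.

**Borrowed ideas.** The relation between octads and orthogonal matrices is Coble's self-association (see [DO]). It is classical that the line through two points of an octad is a chord of the cubic through the other six. Our coordinates are an octad version of Looijenga's toric description of quartics with a bitangent [L]. The sign $\sigma$ is a determinantal version of the Viro–Kharlamov sign used in [F], and our graph is modelled on Finashin's collision graph.

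## 2. The two halves of an octad

Represent the points of a regular M-octad $X$ by vectors $v\in\mathbb R^4$.

**Lemma 2.** *$X$ splits canonically into two halves $X',X''$ of four points each, such that after scaling the vectors*
$$\sum_{X'}vv^{\top}=\sum_{X''}vv^{\top}.\tag{1}$$

*Proof.* Quadratic forms make up a 10-dimensional space, and three independent ones vanish on $X$. So the eight matrices $vv^\top$ are linearly dependent. Any seven are independent, because six of the points lie on a pair of planes missing the seventh. The relation is therefore unique up to a factor and has no zero coefficient. Scale the vectors to make the coefficients $\pm1$. This gives (1).

The image of each side of (1) is the span of its vectors. So $X'$ and $X''$ have the same span, which must be $\mathbb R^4$, and each has four elements. ∎

In the basis $X'$, the vectors of $X''$ are the columns of a matrix $A$ with no zero entry, and (1) says that $A$ is orthogonal. Hence the rows of $A$ express $X'$ in the basis $X''$.

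The *parity* of a point is the sign of the product of the entries in its row or column. Replacing $v$ by $-v$ keeps the parities in its own half and reverses all those in the other half. So equality of parities within a half is well defined.

Call a pair of points in one half *good* if the other two points of that half have equal parity. Among any three points of a half, two have equal parity. Therefore **every point belongs to a good pair.**

## 3. The normal form

Consider configurations consisting of six points $\gamma(t_i)$, with the $t_i$ real, distinct and nonzero, and two points
$$x=(1,0,0,u),\qquad y=(1,0,0,w),\qquad w<0<u,\qquad uw=\prod t_i.\tag{2}$$
Put $f(t)=\prod(t-t_i)$. For a triple of indices $T$, put $t_T=\prod_{i\in T}t_i$.

**Lemma 3.**

(a) *If two points lie in the same half of a regular M-octad, then in suitable coordinates the octad has the form (2), with these points as $\{x,y\}$.*

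(b) *Every configuration (2) is an intersection of three quadrics. It is regular if and only if $u\ne t_T$ for all $T$.*

(c) *Suppose it is regular, and list the $t_i$ together with $0$ in increasing order. The points in the four odd places form a half. The pair $\{x,y\}$ is good if and only if exactly three $t_i$ are negative.*

*Proof.* (a) Put the other six points on $\gamma$. By (1),
$$H:=v_xv_x^\top+v_yv_y^\top=\sum c_i\,\gamma(t_i)\gamma(t_i)^\top$$
for some real $c_i$. Since $H$ is positive semidefinite, the functional $F\mapsto\sum c_iF(t_i)$ on binary sextics is nonnegative on squares, hence on all nonnegative sextics. Evaluations at points of $\mathbb{RP}^1$ generate a closed convex cone, and by the separation theorem our functional lies in it. Thus $H$ is a positive combination of matrices $\gamma(\tau)\gamma(\tau)^\top$ with $\tau\in\mathbb{RP}^1$.

As $H$ has rank 2 and no three points of $\gamma$ are collinear, exactly two values of $\tau$ occur. The corresponding points span the line $xy$. Reparametrize $\gamma$ so that these values are $0$ and $\infty$. Then $xy$ is the line $z_1=z_2=0$, the $t_i$ are finite and nonzero, and $H$ is diagonal.

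Write $v_x=(a,0,0,b)$ and $v_y=(a',0,0,b')$, so that $ab+a'b'=0$. If $ab=0$, all eight points lie on $\gamma$. Every quadric through them then contains $\gamma$, which is impossible. So $u=b/a$ and $w=b'/a'$ have opposite signs, and we name the points so that $u>0$.

Take a quadric through $X$ not containing $\gamma$, scaled so that its value at $\gamma(t)$ is $f(t)$. Its value at $(1,0,0,s)$ is a quadratic in $s$ with the same leading and constant coefficients as $f$. The roots are $u$ and $w$, so $uw=\prod t_i$.

(b) The quadrics $z_0z_2-z_1^2$ and $z_1z_3-z_2^2$ meet in the union of $\gamma$ and the line $xy$. Choose a third quadric with value $f(t)$ at $\gamma(t)$. After adding a multiple of $z_0z_3-z_1z_2$, its value at $(1,0,0,s)$ is $(s-u)(s-w)$. These three quadrics cut out exactly our eight points.

Four points of $\gamma$ are never coplanar. For $t_i<t_j<t_k$, with $V>0$ their Vandermonde determinant,
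$$\begin{aligned}\det\big(\gamma(t_i),\gamma(t_j),\gamma(t_k),(1,0,0,s)\big)&=V\,(s-t_it_jt_k),\\ \det\big(\gamma(t_i),\gamma(t_j),y,x\big)&=t_it_j(t_j-t_i)(u-w).\end{aligned}\tag{3}$$
Also $w/t_T=t_{T'}/u$ for complementary triples $T,T'$. This gives the criterion.

(c) Apply the relation (1) to $z_0z_1,\ z_1^2,\ z_1z_2,\ z_2^2,\ z_2z_3$, which vanish at $x$ and $y$. The coefficients $c_i$ of the points $\gamma(t_i)$ then satisfy $\sum c_it_i^n=0$ for $n=1,\dots,5$. So $c_i$ is proportional to $1/(t_if'(t_i))$. The denominator is the derivative of $tf(t)$ at $t_i$, and this derivative alternates in sign along our list. Since $\prod t_i<0$, the number $0$ is in an even place. Hence the four odd places form a half.

Let $\gamma(p),\gamma(q)$ be the two remaining points on the cubic. In the basis $x,y,\gamma(p),\gamma(q)$, the last two coordinates of $\gamma(t)$ are constant multiples of $t(t-q)$ and $t(t-p)$. So the corresponding rows of $A$ have equal parity exactly when an even number of odd places lie between $p$ and $q$. This means that $p,q$ are in places 2 and 6, that is, $0$ is in place 4. ∎

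### Frames and diagrams

A *frame* of $X$ is a labelling by $1,\dots,8$ such that, in some coordinates of the form (2), we have $v_4=y$, $v_8=x$, $v_i=\gamma(t_i)$ for $i\neq4,8$, and
$$t_1<t_2<t_3<0<t_5<t_6<t_7,\qquad u>t_5t_6t_7 .$$
The halves are then the odd and the even labels.

In a frame, $t_T>u$ is possible only if $T\cup\{8\}$ appears in the array
$$\begin{matrix}1278&1378&2378\\1268&1368&2368\\1258&1358&2358\end{matrix}$$
The products $t_T$ decrease along rows and down columns. So the entries with $t_T>u$ form a Young diagram, the *diagram of the frame*. Write $\lambda=\lambda_1\lambda_2\lambda_3$ for its row lengths and $\mu=\mu_1\mu_2\mu_3$ for its column lengths.

A good pair determines the parameter $t$ up to $t\mapsto ct$ and $t\mapsto c/t$. Positive scaling affects neither labels nor diagram. Each of $t\mapsto -t$ and $t\mapsto1/t$ reverses the inequality between $u$ and the product of the three positive parameters. Hence **each good pair is $\{4,8\}$ in exactly two frames**. They differ by $t\mapsto-1/t$, which adds 4 to the labels modulo 8 and transposes the diagram.

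**Lemma 4.** *All 20 Young diagrams in the 3×3 box occur. The parameters with a given diagram form a path-connected set. So octads having frames with equal or transposed diagrams lie in the same coarse class.*

*Proof.* Replace the negative parameters $t_1,t_2,t_3$ by
$$s_1=\frac u{t_1t_2},\qquad s_2=\frac u{t_1t_3},\qquad s_3=\frac u{t_2t_3}.$$
This change is invertible. The conditions on the parameters become
$$0<s_1<s_2<s_3,\qquad 0<t_5<t_6<t_7,\qquad u>t_5t_6t_7,\qquad s_i\ne t_j .$$
The diagram records which of the $\binom63=20$ interleavings of $s_1,s_2,s_3$ with $t_5,t_6,t_7$ occurs. In logarithmic coordinates, each interleaving defines a nonempty convex set. ∎

For a quadruple $I$ of labels, let $\chi(I)$ be the sign of the determinant of its vectors, taken in increasing order.

**Sign rule.** *In a frame, $\chi(I)=-1$ exactly when $I$ or its complement belongs to the diagram.*

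This follows from (3). The determinant is positive if $I$ contains both or neither of $4,8$. For $I=T\cup\{8\}$ it has the sign of $u-t_T$. For $I=T\cup\{4\}$, putting $v_4$ in its place gives the sign of $1-w/t_T=1-t_{T'}/u$.

## 4. The invariants

The following objects are defined by signs of continuous nonvanishing quantities, so they are deformation invariants.

### The sign σ

Delete one point of $X$, order the other seven, and multiply the signs of their 35 determinants. Each vector occurs 20 times, so the choice of vectors does not matter. An adjacent transposition negates 10 determinants and permutes the rest, so the order does not matter.

The 35 quadruples contain one member of each complementary pair. In the coordinates of a frame, the product is therefore $(-1)^{\lambda_1+\lambda_2+\lambda_3}$, *whichever point was deleted*. A coordinate change $g$ multiplies it by $(\operatorname{sign}\det g)^{35}$.

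Thus, in the standard coordinates of $\mathbb{RP}^3$, the product is an invariant $\sigma(X)$ which reflections reverse. **No regular M-octad can be deformed to its mirror image.**

### The number β

Let $\beta$ be the number of pairs of unequal parity in a half. By Cramer's rule, the parity of $j$ is, up to a sign common to its half, the sign of $\prod_T\det(v_T,v_j)$ over the four triples $T$ of the other half. Put
$$p=\chi(1268),\quad p'=\chi(2368),\quad q=\chi(1378),\quad q'=\chi(1358).$$
The sign rule gives the parities
$$(p,\,-p',\,q,\,-q')\ \text{ for }1,3,5,7,\qquad(-1,\,pp',\,-1,\,qq')\ \text{ for }2,4,6,8 .$$
Here $(p,p')$ is $(+,+)$, $(-,+)$ or $(-,-)$ according as $\lambda_2=0$, $\lambda_2\in\{1,2\}$ or $\lambda_2=3$. The pair $(q,q')$ depends on $\mu_2$ in the same way. So both halves give
$$\beta=k(4-k),\quad\text{where $k$ counts how many of $\lambda_2,\mu_2$ lie in $\{0,3\}$.}\tag{4}$$

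### The graph Γ and the number α

Join two points $i,j$ by an edge if $\det(v_T,v_i)\det(v_T,v_j)$ has the same sign for all 20 triples $T$ of other points. Geometrically, one of the two segments from $i$ to $j$ misses all 20 planes. Call this graph $\Gamma$, and put
$$\alpha=(\text{number of edges of }\Gamma)-\beta .$$
Both $\Gamma$ and $\beta$ are projectively invariant.

**Lemma 5.** *In a frame, the possible edges are the following. Each is present exactly under the stated condition.*

| edge | condition | edge | condition |
|---|---|---|---|
| 67 | $\lambda_1=\lambda_2$ | 23 | $\mu_1=\mu_2$ |
| 56 | $\lambda_2=\lambda_3$ | 12 | $\mu_2=\mu_3$ |
| 45 | $\lambda_3=0$ | 18 | $\mu_3=0$ |
| 78 | $\lambda_2=0$ | 34 | $\mu_2=0$ |
| 58 | $\lambda_2=3$ | 14 | $\mu_2=3$ |

*Proof.* For $i<j$, the sign to be tested is
$$\eta(T)=(-1)^{\#\{m\in T:\ i<m<j\}}\,\chi(T\cup i)\,\chi(T\cup j).$$
Passing to the complementary triple multiplies $\eta$ by $(-1)^{j-i-1}$. So an edge has $j-i$ odd, and for such pairs it suffices to test the triples avoiding 4.

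Suppose $i,j\notin\{4,8\}$. Testing triples on the cubic shows that its other four labels lie all between $i$ and $j$, or all outside. This leaves $12,23,56,67$. For these pairs the triples on the cubic give $\eta=+$. The triples containing 8 require the two corresponding rows or columns of the diagram to be equal.

Now let $j=8$.

- For $i=7$, we have $\eta(123)=+$, and $\eta$ is constant exactly when rows 2 and 3 are empty.
- For $i=5$, we have $\eta(123)=+$, and $\eta$ is constant exactly when rows 1 and 2 are full.
- For $i=1$, we have $\eta(567)=-$, and $\eta$ is constant exactly when column 3 is empty.
- For $i=3$, we have $\eta(567)=-$ and $\eta(156)=+$, so there is no edge.

The edges at 4 follow by adding 4 to the labels and transposing. ∎

## 5. Proof of Theorem 1

Up to transposition there are 14 diagrams. Formula (4) and Lemma 5 give this table.

| $(\alpha,\beta)$ | $\lambda$ | $\mu$ | edges of $\Gamma$ |
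|---|---|---|---|
| (4,4) | 000 | 000 | 12, 23, 34, 45, 56, 67, 78, 18 |
| (2,4) | **100** | 100 | 12, 34, 45, 56, 78, 18 |
| (2,4) | 333 | 333 | 12, 23, 14, 56, 67, 58 |
| (0,4) | 332 | 332 | 23, 14, 67, 58 |
| (2,3) | **200** | 110 | 23, 45, 56, 78, 18 |
| (2,3) | 300 | 111 | 12, 23, 45, 56, 78 |
| (2,3) | 330 | 222 | 12, 23, 45, 67, 58 |
| (0,3) | 331 | 322 | 12, 67, 58 |
| (4,0) | 220 | 220 | 23, 45, 67, 18 |
| (2,0) | **311** | 311 | 12, 56 |
| (2,0) | 210 | 210 | 45, 18 |
| (2,0) | 310 | 211 | 12, 45 |
| (2,0) | 320 | 221 | 23, 45 |
| (0,0) | 321 | 321 | none |

Every octad has a frame and every diagram occurs. So $(\alpha,\beta)$ takes exactly the eight stated values. Five values occupy a single row, and each of them gives one coarse class by Lemma 4. For the other three values we choose the good pair so as to land in the bold row.

- **Values (2,4) and (2,3).** There are more than four edges, so some point has degree at least 2. Take a good pair containing it as $\{4,8\}$. By the table, the diagram is then 100, respectively 200, up to transposition.
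- **Value (2,0).** There are two edges, each joining the two halves. So a half contains two isolated points, and they form a good pair because $\beta=0$. Take it as $\{4,8\}$. By the table, the diagram is 311.

By Lemma 4, each value of $(\alpha,\beta)$ gives exactly one coarse class. This class consists of a deformation class and its mirror image, and $\sigma$ distinguishes the two. ∎

## 6. Adjacency and monodromy

A *wall octad* is an intersection of three quadrics consisting of eight distinct real points with exactly two coplanar quadruples, complementary to each other. The classes on the two sides of a wall are *adjacent*.

**Proposition 6.** *Distinct coarse classes are adjacent exactly when $\alpha=\alpha'$ and $\beta-\beta'$ is odd, or $\beta=\beta'$ and $|\alpha-\alpha'|=2$. The self-adjacent coarse classes are $(2,3)$ and $(2,0)$. Every wall crossing reverses $\sigma$.*

*Proof.* The proof of Lemma 2 applies to a wall octad. We claim that some good pair has one point in each coplanar quadruple.

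If an entry of $A$ vanishes, two of the three rows not containing it have equal parity. The complementary pair works.

Otherwise we may assume that the two diagonal $2\times2$ blocks of $A$ are singular. If rows 1 and 2 differ in parity, one of them matches row 3, and the complementary pair works. The same argument applies if rows 3 and 4 differ. In the remaining case, orthogonality forces both sequences $(a_{1j}a_{2j})_j$ and $(a_{3j}a_{4j})_j$ to have signs $\pm(+,+,-,-)$. Then all columns have equal parity, so every pair of columns is good. This proves the claim.

The other six points have no coplanar quadruple, so the proof of Lemma 3 applies to this pair, continuously in the octad. Every wall is therefore given by a single equation $u=t_T$.

If $T\ne567$, crossing the wall adds or removes one box. If $T=567$, we renormalize by $t\mapsto1/t$, which replaces $\lambda$ by $(3-\lambda_3,3-\lambda_2,3-\lambda_1)$. All these moves occur, by the coordinates of Lemma 4. Applying them to the table gives the stated adjacencies. In each crossing exactly one of the 35 determinants defining $\sigma$ changes sign. ∎

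Let $G(X)$ be the group of permutations of $X$ induced by loops of regular M-octads. Frames vary continuously with $X$, so $G(X)$ acts freely on its $4(6-\beta)$ frames and preserves their diagrams.

Conversely, suppose two frames have the same diagram. Lemma 4 deforms the first into a projective image of the second. The projective map preserves $\sigma$, so it lies in the identity component, and the two frames are in the same orbit.

Hence $|G(X)|=4(6-\beta)/n$, where $n$ is the number of diagrams in the class, transposes included:

| $(\alpha,\beta)$ | (0,4) | (2,4) | (4,4) | (0,3) | (2,3) | (0,0) | (2,0) | (4,0) |
|---|---|---|---|---|---|---|---|---|
| order | 8 | 4 | 8 | 6 | 2 | 24 | 4 | 24 |

## 7. The formulation in terms of quartics

An *M-quartic* is a smooth real plane quartic with four ovals. A *spin* quartic is one equipped with a theta characteristic. Only in this section do we use the following classical facts.

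- **Hesse–Dixon** ([D, §6.3]; over $\mathbb R$, [DIK]). The singular quadrics through a regular complex octad form a smooth plane quartic with an even theta characteristic. Its 28 odd characteristics correspond to the pairs of points of the octad. These constructions are continuous and commute with conjugation. Every smooth even spin quartic arises in this way. It arises from a real net of quadrics if the curve and characteristic are real and the curve has real points.
- **Atiyah–Mumford** ([A], [M]). Theta characteristics correspond naturally to quadratic refinements $q$ of the intersection form on $H_1(C;\mathbb Z/2)$. Their parity is the Arf invariant.

The ovals $a_0,\dots,a_3$ cut an M-quartic into two spheres with four holes. An arc from $a_i$ to $a_j$ in one of them, together with its conjugate, defines the *bridge class* $b_{ij}$. The classes $a_i,b_{0i}$ for $i=1,2,3$ form a symplectic basis fixed by conjugation, with $\sum_{i=0}^3a_i=0$ and $b_{ij}=b_{0i}+b_{0j}$. In particular, all theta characteristics are real.

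A form $q$ thus amounts to an even subset $W=\{i:q(a_i)=1\}$ and an unordered splitting $S\,|\,S^c$ of the ovals, where $q(b_{ij})=1$ exactly when the splitting separates $i$ from $j$. Its Arf invariant is $|W\cap S|\bmod2$. Finashin's *oval and bridge indices* are $|W|$ and $|S|\,|S^c|$.

Up to $S_4$ there are eight even types, whose indices are the eight pairs of Theorem 1. There are three odd types, with indices $(2,3),(2,4),(4,3)$.

**Corollary 7** (Finashin). *The space of spin M-quartics has 11 components, one for each type. The eight even components correspond bijectively to the coarse classes of regular M-octads, so the oval and bridge indices are a complete coarse invariant. Moreover, $G(X)$ is isomorphic to the stabilizer of $(W,\,S|S^c)$ in $S_4$.*

*Proof.* An even spin M-quartic comes from a real octad. Conjugation fixes all 28 pairs of its points, hence every point. Each coarse class gives a connected family of spin quartics, because $PGL_3(\mathbb R)$ is connected. By Theorem 1, there are at most eight even components.

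Any single M-quartic already carries all eight even types, and the type is locally constant. So there is exactly one component for each even type, and these components correspond bijectively to the coarse classes. Each maps onto the space of M-quartics, which is therefore connected.

The monodromy group of the ovals is transitive on the 12 even forms with indices $(2,3)$, so it contains $A_4$. It also contains a transposition: the map $x\leftrightarrow y$ in the connected group $PGL_3(\mathbb R)$ swaps exactly two ovals of $(x^2-1)^2+(y^2-1)^2=\tfrac12$. So the group is $S_4$, and each odd type also gives one component.

A loop of octads permutes the ovals by an element of the stabilizer. This element determines the action on $H_1(C;\mathbb Z/2)$, hence on the 28 pairs, hence on $X$. So $G(X)$ is a quotient of a subgroup of the stabilizer. The eight stabilizers are
$$D_4,\quad(\mathbb Z/2)^2,\quad D_4,\quad S_3,\quad\mathbb Z/2,\quad S_4,\quad(\mathbb Z/2)^2,\quad S_4,$$
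where $D_4$ is dihedral of order 8. Their orders have the same sum as the orders found in §6. Hence $G(X)$ is isomorphic to the full stabilizer in every case. ∎

**Remark.** We have proved that our $(\alpha,\beta)$ and Finashin's indices are both complete coarse invariants with the same range. Comparing §6 with his tables shows that they coincide, since the adjacency graph labelled by group orders has no nontrivial symmetry. This comparison explains our notation and is not used in any proof.
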